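# Gain and noise of parametrically driven resonators through the instability threshold, based on a nonlinear Floquet Green's function

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Floquet formulas for the gain and the noise spectral density of a parametric amplifier diverge at the instability threshold. Here we extend them through the threshold for nonlinear time-periodic systems of any dimension, with no assumption of weak pumping or weak damping. The only change needed in the Green's function is to replace the critical exponential by the propagator of a stochastic amplitude equation. We prove that the resulting formulas have an error of order $D^{1/4}$ relative to the peak values, where $D$ is the noise level. The bound is uniform in frequency and in the distance to threshold, and it allows signals strong enough to compress the gain. It covers supercritical period-doubling, pitchfork and Hopf bifurcations, and a modified exponent covers degenerate points. For a real critical multiplier we determine when the linear theory is valid and give the peak values at threshold in closed form.

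## I. Introduction

A periodically driven system that is about to lose stability is a sensitive amplifier. Wiesenfeld and McNamara showed this for small ac signals [1], and Wiesenfeld showed that the same mechanism raises Lorentzian peaks in the noise spectral density (NSD) [2]. Batista made the theory quantitative [3]. From the frequency-domain Floquet Green's function he obtained the signal gain, the idler gain and the NSD without any fitted scale factor. The method has since been applied to squeezing and feedback [4], and related exact expressions for spectra were given in Ref. [5]. All these results are linear. If $\rho<0$ is the critical Floquet exponent, they predict a peak gain proportional to $1/|\rho|$ and a peak NSD proportional to $D/\rho^2$. Both diverge at the threshold, which is where a high-gain amplifier is operated.

It has long been understood that nonlinearity cuts off this divergence. Bryant, Wiesenfeld and McNamara modeled high-gain amplifiers by a universal first-order equation with noise [6], and a Hopf version followed [7]. The saturation of the variance was estimated in Ref. [8]. In the rotating-wave approximation, the parametric oscillator near threshold has been reduced to a one-dimensional Langevin equation [9]. These reductions come without error bounds. Zhao *et al.* calculated the saturated gain of general period-doubling maps, but without noise or detuning [10]. Rigorous stochastic amplitude equations, with approximations of the stationary distribution, are known for autonomous systems [11]. To our knowledge, no previous work gives the gains and the NSD of a general time-periodic system through the threshold with a controlled error. The difficulty is that a spectrum is measured over many relaxation times, during which small errors could accumulate.

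Here we prove such a result. The amplitude equation and its scaling exponents are not new. What is new is the theorem that connects this equation to the measured response of the full system. The resulting formulas contain those of Ref. [3], with all Floquet modes and harmonics, as their linear case.

In Sec. II we state the theorem and derive its steady-state form. In Sec. III we calculate peak values and apply them to specific resonators. Sec. IV gives our conclusions, and the proofs are in the Appendix.

## II. Theory

### A. Preliminary: the critical Floquet mode

Consider the system

$$\dot x=F(t,x;\mu)+\sigma[f(t)+r(t)],\qquad x\in\mathbb R^N. \tag{1}$$

The field $F$ is smooth in all its arguments, has period $T=\pi/\omega$ in $t$, and vanishes at $x=0$. A periodic orbit is treated by moving it to the origin. The constant matrix $\sigma$ may have any number of columns, including one. The signal $f$ is continuous, and $r\,dt=\sqrt{2D}\,dW$ with $W$ a standard Wiener process. The output is $\ell x$, where $\ell$ is a real row vector. Brackets denote ensemble averages and a bar denotes an average over one period.

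Let $A(t)=\partial_xF(t,0;\mu)$, and let $\Phi(t',t)$ be the propagator of $\dot x=Ax$. Fix an integer $k\ge1$, with $k=1$ in the generic case. We assume that at $\mu=\mu_0$ all Floquet multipliers lie strictly inside the unit circle, except for one of the following:

* a simple multiplier $-1$ (period doubling, $d=1$);
* a simple multiplier $+1$, with $F$ odd in $x$ (pitchfork, $d=1$);
* a simple complex pair $\zeta,\zeta^*$ of modulus one, with $\zeta^j\ne1$ for $1\le j\le2k+2$ (Hopf, $d=2$).

Throughout, $\mu$ lies in a small neighborhood of $\mu_0$ that does not depend on $D$. There we write the critical multiplier as $\zeta e^{\rho T}$, with $|\zeta|=1$ and $\rho$ real. When $d=2$ we identify $\mathbb R^2$ with $\mathbb C$.

Floquet's theorem provides real matrices $u(t)$ and $v(t)$, of sizes $N\times d$ and $d\times N$, such that

$$vu=I,\qquad u(t+T)=u(t)\zeta,\qquad v(t+T)=\zeta^{-1}v(t), \tag{2}$$

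$$\Phi(t',t)=u(t')\,e^{\rho(t'-t)}\,v(t)+\Phi_s(t',t). \tag{3}$$

Here $\Phi_s(t',t)=\Phi(t',t)[I-\Pi(t)]$ with $\Pi=uv$, and $\Phi_s$ decays at a rate bounded away from zero. We assume that $v\sigma\not\equiv0$ at $\mu_0$, so that the noise reaches the critical mode. We normalize $v$ by $\overline{\operatorname{tr}(v\sigma\sigma^Tv^T)}=d$.

In the absence of signal and noise, a near-identity change of the variable $z=vx$ (Appendix, part 1) gives $\dot z=b(z)$ up to terms of degree $2k+2$, where

$$b(z)=z\sum_{j=0}^k b_j|z|^{2j},\qquad b_0=\rho. \tag{4}$$

We write $\beta=-b_1$. For $d=1$ and $\rho=0$ it has the standard expression

$$\beta=-\overline{v\,[F_3(u,u,u)+2F_2(u,w_2)]}, \tag{5}$$

where $F_2$ and $F_3$ are the quadratic and cubic parts of $F$. The function $w_2$ is the $T$-periodic solution of $\dot w_2=Aw_2+F_2(u,u)$, and is zero if $F$ is odd. To obtain Eq. (5), insert $x=uz+w_2z^2+w_3z^3$ and $\dot z=-\beta z^3$ in $\dot x=F$, multiply the cubic terms by $v$, and average.

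### B. Amplification through the onset of parametric instability

We need a relaxation rate $\lambda$ that stays positive at threshold, and the corresponding size $\eta=\sqrt{D/\lambda}$ of the fluctuations. Set $a_j=b_j\eta^{2j}/\lambda$ and fix $K\ge1$. We call $\lambda$ *admissible* if

$$D^{k/(k+1)}\le\lambda\le1,\qquad |a_j|\le K,\qquad \operatorname{Re}\sum_{j=0}^k a_jR^{2j}\le-\frac1K\quad\text{for all }R\ge K. \tag{6}$$

Two cases are of main interest. In each, Eq. (6) holds for a suitable $K$, given any fixed $K_0$.

* At a supercritical bifurcation, $k=1$ and $\operatorname{Re}\beta>0$. Then $\lambda=\max(|\rho|,\sqrt D)$ is admissible for all $\rho\le K_0\sqrt D$.
* At a tricritical point, $d=1$, $k=2$, $b_1(\mu_0)=0$ and $b_2(\mu_0)<0$. Then $\lambda=D^{2/3}$ is admissible for $|\rho|\le K_0D^{2/3}$ and $|b_1|\le K_0D^{1/3}$.

We start the system at $x=0$ and record the output for a time $t_m$. A nonlinear resonator may have other attractors, so we set the record to zero once $x$ has left a fixed ball around the origin. No assumption on the distant dynamics is then needed. Define

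$$\hat x(\nu)=\int_0^{t_m}e^{i\nu t}\ell x(t)\,dt,\qquad M(\nu)=\frac{\langle\hat x\rangle}{t_m},\qquad S_N(\nu)=\frac{\langle|\hat x-\langle\hat x\rangle|^2\rangle}{t_m}. \tag{7}$$

Thus $M$ is the coherent output amplitude and $S_N$ is the NSD. The gain $G_n(\nu)$ is the derivative of $M(\nu)$ with respect to the amplitude of a probe $e^{-i(\nu+2n\omega)t}$ added to $f$. It has one entry per input channel, and complex probes are defined by linearity. In the notation of Ref. [3], $G_0$ is the signal response $\tilde G_0$, and $G_{\mp1}$ are the idler responses $G_\pm$.

Let $z(t)\in\mathbb R^d$ solve the amplitude equation

$$dz=[b(z)+v(t)\sigma f(t)]\,dt+\sqrt{2D}\,dW_d,\qquad z(0)=0, \tag{8}$$

where $W_d$ is a $d$-dimensional Wiener process. Let $J(t',t;z)=\partial_z\langle z(t')\,|\,z(t)=z\rangle$. We define the nonlinear Green's function by putting $J$ in place of the exponential in Eq. (3):

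$$\mathcal G(t',t;z)=u(t')\,J(t',t;z)\,v(t)+\Phi_s(t',t). \tag{9}$$

Its transform is

$$\kappa_\nu(t,z)=\int_t^{t_m}e^{i\nu(t'-t)}\,\ell\,\mathcal G(t',t;z)\,\sigma\,dt'. \tag{10}$$

**Theorem.** *Fix $k$, $K$ and $L$, and let $D$ be small enough. Suppose that $\lambda$ is admissible, that $|f(t)|\le K\lambda\eta$, and that $\lambda^{-1}\le t_m\le D^{-L}$. Then the probability of leaving the ball during the record is smaller than any power of $D$, and*

$$M(\nu)=\frac1{t_m}\int_0^{t_m}e^{i\nu t}\,\ell\Big[u(t)\langle z(t)\rangle+\int_0^t\Phi_s(t,t')\sigma f(t')\,dt'\Big]dt+O(\eta^2), \tag{11}$$

$$G_n(\nu)=\frac1{t_m}\int_0^{t_m}e^{-2in\omega t}\big\langle\kappa_\nu(t,z(t))\big\rangle\,dt+O(\eta/\lambda), \tag{12}$$

$$S_N(\nu)=\frac{2D}{t_m}\int_0^{t_m}\big\langle|\kappa_\nu(t,z(t))|^2\big\rangle\,dt+O(\eta D/\lambda^2). \tag{13}$$

*The error bounds are uniform in $D$, $\mu$, $\lambda$, $f$, $t_m$, $\nu\in\mathbb R$ and $n\in\mathbb Z$.*

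The peak scales of the three quantities are $\eta$, $1/\lambda$ and $D/\lambda^2$. Each error is smaller than its scale by the factor $\eta\le D^{1/(2k+2)}$, which is at most $D^{1/4}$ in the generic case. The signal may have any waveform, and $\lambda\eta$ is the amplitude at which compression sets in at threshold.

### C. The steady-state gain and the noise spectral density

Now set $f=0$. Then $J=J(\tau,z)$ with $\tau=t'-t$, and Eq. (8) has the stationary density

$$\pi(z)\propto\exp\Big[\frac1D\sum_j\frac{\operatorname{Re}b_j}{2j+2}\,|z|^{2j+2}\Big].$$

By Lemma 2 of the Appendix, both $J$ and the deviation from stationarity decay at a rate of order $\lambda$. We may therefore extend the integral (10) to infinity and average over $\pi$, at the price of replacing $\eta$ in the error bounds by $\varepsilon=\eta+(\lambda t_m)^{-1}$. The averages are $T$-periodic because $\kappa_\nu(t+T,z)=\kappa_\nu(t,\zeta z)$. The leading terms become

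$$G_n(\nu)=\overline{e^{-2in\omega t}\langle\kappa_\nu\rangle_\pi},\qquad S_N(\nu)=2D\,\overline{\langle|\kappa_\nu|^2\rangle_\pi}. \tag{14}$$

For a linear system $J=e^{\rho\tau}$ and $\mathcal G=\Phi$. Then Eq. (14) gives the frequency-domain Green's functions of Ref. [3], together with $S_N=2D\sum_n|G_n|^2$. The NSD formula of that paper keeps the terms $n=0,\pm1$. In general, Parseval's identity gives

$$S_N=2D\sum_n|G_n|^2+2D\,\overline{\big\langle|\kappa_\nu-\langle\kappa_\nu\rangle_\pi|^2\big\rangle_\pi}. \tag{15}$$

The last term is excess noise due to fluctuations of the gain itself. Its sign agrees with the general fluctuation–response inequality [12].

#### 1. A special case: a real critical multiplier

For $d=1$ the generator $\mathcal A=b\,\partial_z+D\,\partial_z^2$ is self-adjoint with respect to $\pi$, and $D\langle g'h'\rangle_\pi=-\langle g\,\mathcal Ah\rangle_\pi$ [13]. Let $\varpi(d\varrho)$ be the spectral measure of $\mathcal A$ for the function $z$, multiplied by $|\varrho|/D$. It is supported on $\varrho<0$. Since $J=\partial_z(e^{\tau\mathcal A}z)$,

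$$\langle J(\tau,z)J(\tau',z)\rangle_\pi=\int e^{\varrho(\tau+\tau')}\,\varpi(d\varrho). \tag{16}$$

Setting $\tau'=0$ gives $\langle J\rangle_\pi$. Setting also $\tau=0$ shows that $\varpi$ is a probability measure. As $\kappa_\nu$ is affine in $J$, Eq. (14) becomes

$$G_n(\nu)=\int G_n^{\rm lin}(\nu;\varrho)\,\varpi(d\varrho),\qquad S_N(\nu)=\int S_N^{\rm lin}(\nu;\varrho)\,\varpi(d\varrho). \tag{17}$$

Here "lin" denotes the linear formula with $\rho$ replaced by $\varrho$, at fixed $u$, $v$ and $\Phi_s$. The nonlinear response is thus the linear one averaged over a distribution of critical exponents.

To isolate the main peak, let $\Omega=\omega$ for period doubling and $\Omega=0$ for the pitchfork. Expand

$$\ell u=\sum_np_ne^{-i(\Omega+2n\omega)t},\qquad v\sigma=\sum_nq_ne^{i(\Omega+2n\omega)t},\qquad\sum_n|q_n|^2=1.$$

For $\nu=\Omega+\delta$ with $|\delta|\le\omega$, the terms of $\kappa_\nu$ other than the one containing $p_0$ are bounded uniformly in $\varrho$. Hence

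$$G_n\simeq p_0q_n\chi(\delta),\qquad\chi(\delta)=\int\frac{\varpi(d\varrho)}{|\varrho|-i\delta},\qquad S_N\simeq2D|p_0|^2\int\frac{\varpi(d\varrho)}{\varrho^2+\delta^2}. \tag{18}$$

The sign $\simeq$ denotes an error $O(\varepsilon+\lambda)$ relative to the peak scale.

The peak values at $\delta=0$ reduce to quadratures. The function $\psi=\int_0^\infty J\,d\tau$ is the derivative of the solution of $\mathcal A\varphi=-z$, so $D(\pi\psi)'=-z\pi$. Therefore

$$\chi(0)=\frac{\langle z^2\rangle_\pi}{D},\qquad\int\frac{\varpi(d\varrho)}{\varrho^2}=\langle\psi^2\rangle_\pi,\qquad\psi(z)=\frac1{D\pi(z)}\int_z^\infty z'\pi(z')\,dz'. \tag{19}$$

The second integral is the usual one for a correlation time [13].

## III. Results and discussion

We first determine when the linear theory can be trusted. Take $d=k=1$, $\beta>0$ and $\rho<0$, and let $\theta=\beta D/\rho^2$. By Eq. (19), $|\rho|\chi(0)=\langle Z^2\rangle$, where $Z$ has density proportional to $e^{-Z^2/2-\theta Z^4/4}$. Integration by parts gives

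$$\langle Z^2\rangle+\theta\langle Z^4\rangle=1,\qquad\langle Z^4\rangle+\theta\langle Z^6\rangle=3\langle Z^2\rangle.$$

Using $\langle Z^2\rangle^2\le\langle Z^4\rangle\le3\langle Z^2\rangle$ in the first identity, we find

$$\frac1{1+3\theta}\le|\rho|\chi(0)\le\frac2{1+\sqrt{1+4\theta}}. \tag{20}$$

Furthermore, $b'\le\rho$ implies $0<J\le e^{\rho\tau}$, so $\varpi$ is supported on $\varrho\le\rho$. It follows that $\chi(0)^2\le\int\varrho^{-2}d\varpi\le\chi(0)/|\rho|$. The linear peak gain and peak NSD are therefore overestimates, and each is asymptotically correct if and only if $\beta D/\rho^2\to0$.

Next we evaluate the peaks at threshold. Let $b=-\beta_kz^{2k+1}$, $j=2k+2$ and $\lambda_*=(\beta_kD^k)^{1/(k+1)}$. In the two factors of $\psi^2$, substitute $z'=sz$ and $z'=s'z$, and integrate over $z>0$ first. Equation (19) gives

$$\lambda_*\chi(0)=j^{2/j}\frac{\Gamma(3/j)}{\Gamma(1/j)},\qquad\lambda_*^2\langle\psi^2\rangle_\pi=j^{4/j}\frac{\Gamma(5/j)}{\Gamma(1/j)}\int_1^\infty\!\!\int_1^\infty\frac{ss'\,ds\,ds'}{(s^j+s'^j-1)^{5/j}}. \tag{21}$$

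For $j=4$, polar coordinates in the plane $(s^2,s'^2)$ reduce the second expression to $\int_0^{\pi/4}\sqrt{\tan\vartheta}\,d\vartheta$. At a generic threshold, then,

$$|G_n(\Omega)|\simeq c_1\frac{|p_0||q_n|}{\sqrt{\beta D}},\qquad S_N(\Omega)\simeq2c_2\frac{|p_0|^2}{\beta}, \tag{22}$$

with

$$c_1=\frac{2\Gamma(3/4)}{\Gamma(1/4)}\approx0.676,\qquad c_2=\frac{\pi-2\ln(1+\sqrt2)}{2\sqrt2}\approx0.4875.$$

The ratio $|p_0|^2/\beta$ does not depend on the normalization of $u$. The height of the noise peak thus depends neither on the noise level nor on how the noise enters, and it measures the nonlinearity directly. It exceeds $2D\sum_n|G_n|^2$ by the universal factor $c_2/c_1^2\approx1.067$.

At a tricritical point, Eq. (21) gives a gain that grows as $D^{-2/3}$ and a peak NSD that grows as $D^{-1/3}$ when $D\to0$. At a supercritical Hopf threshold we have no closed form, but Eq. (14) still applies. It shows that the gains are $O(D^{-1/2})$ and that the NSD stays bounded.

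The theorem also describes gain compression. At period doubling with one input channel, take $f=F_0\cos(\omega t+\varphi_0)$. Then $v\sigma f=h+\dot H(t)$, where $h=F_0\operatorname{Re}(q_0e^{-i\varphi_0})$ and $H$ is periodic and $O(\lambda\eta)$. The variable $z-H$ obeys Eq. (8) with constant forcing $h$, up to a drift error of order $\lambda^2\eta$. By Duhamel's formula and Lemma 2, this error changes the mean by $O(\lambda\eta)$. Equation (11) then gives

$$M(\omega)\simeq p_0\,\frac{\langle z\,e^{hz/D}\rangle_\pi}{\langle e^{hz/D}\rangle_\pi}. \tag{23}$$

At a generic threshold, the ratio equals $c_1h/\sqrt{\beta D}$ for small $h$ and approaches $(h/\beta)^{1/3}$ for large $h/(\beta D^3)^{1/4}$. It joins the noise-limited gain to the noiseless cube-root law of Ref. [10].

As an application, we add nonlinear stiffness and damping to the single resonator of Ref. [3]:

$$\ddot x+\gamma\dot x+[1-F_p\cos(2\omega t)]x+\alpha x^3+\alpha'x^2\dot x=f+r,\qquad\gamma>0. \tag{24}$$

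On the boundary of the first instability zone, the linearized equation has a solution with $U(t+T)=-U(t)$. Since the pump is even, $V(t)=U(-t)$ solves the adjoint equation. The quantity $\mathcal W=V\dot U-\dot VU+\gamma UV$ is constant, and it is nonzero because the multiplier $-1$ is simple. Up to normalization, $u=(U,\dot U)^T$ and $v=(\gamma V-\dot V,\,V)/\mathcal W$. Let $U_1=\overline{e^{i\omega t}U}$. Equations (5) and (22) give

$$\beta=\frac{\overline{V(\alpha U^3+\alpha'U^2\dot U)}}{\mathcal W},\qquad|G_0(\omega)|\simeq|G_{-1}(\omega)|\simeq\frac{c_1|U_1|^2}{\sqrt{\beta D\,\overline{U^2}}},\qquad S_N(\omega)\simeq\frac{2c_2|U_1|^2}{\beta}, \tag{25}$$

whenever $\beta>0$. The last two expressions are independent of the scale of $U$. They hold for arbitrary fixed $\gamma$ and $F_p$ on this boundary, and they require only one solution of the linear problem.

For comparison, the one-harmonic approximation $U\approx\cos(\omega t+\vartheta)$ gives $\cot2\vartheta=(\omega^2-1)/(\gamma\omega)$ and

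$$\beta\approx\frac{\alpha'}8+\frac{3\alpha(1-\omega^2)}{8\gamma\omega^2}.$$

For $\alpha'=0$ this vanishes at $\omega=1$, the critical point studied in Ref. [9], where the case $k=2$ is needed. The coupled-resonator model of Ref. [3] has both period-doubling and Hopf thresholds [4]. With a nonlinearity added, Eq. (14) applies at either, provided that it is supercritical and nonresonant.

## IV. Conclusion

We have extended the Floquet Green's function theory of parametric amplification through the instability threshold. One replacement in the Green's function yields the coherent output, all conversion gains and the NSD of the nonlinear system, with a uniform error bound. The linear theory is recovered for $\rho^2\gg\beta D$, and closer to threshold its divergent peaks are replaced by finite values.

The results are asymptotic in $D$, and we have not computed the constants in the error bounds. The errors are measured against the peak values, so the background far from the peaks is resolved only when $\eta\ll\lambda$. The theorem does not cover the critical region of subcritical or saddle-node bifurcations, strong resonances, or operation far above threshold.

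## Appendix

Constants $c,C>0$ are uniform in the sense of the theorem and may change from line to line.

### 1. Normal form

Write $x=uz+y$, with $z=vx$ and $y=(I-\Pi)x$. Since $\Pi y=0$, the linear part of the equation for $y$ can be written as $A_sy$, with $A_s=A-\Pi$. We use this form and regard $y$ as a variable in all of $\mathbb R^N$. The propagator of $A_s$ is

$$\Psi(t',t)=\Phi_s(t',t)+e^{-(t'-t)}\Phi(t',t)\Pi(t),$$

and $\|\Psi(t',t)\|\le Ce^{-\gamma_0(t'-t)}$ for a fixed $\gamma_0>0$. We shrink the neighborhood of $\mu_0$ so that $4k|\rho|<\gamma_0$.

**Lemma 1.** *Without signal and noise, adding to $z$ a polynomial in $(z,y)$ of degrees $2$ to $2k+1$, with coefficients smooth and bounded in $t$, gives $\dot z=b(z)+O\big((|z|+|y|)^{2k+2}\big)$.*

*Proof.* This is the usual periodic normal form construction [14], carried out degree by degree. Consider a term $B(t)[y,\dots,y]\,z^pz^{*q}$ in the equation for $z$, where $B$ is a $j$-linear form and $q=0$ if $d=1$. Add $h(t)[y,\dots,y]\,z^pz^{*q}$ to $z$. This replaces $B$ by

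$$B+\dot h+(p+q-1)\rho h+h\circ A_s,$$

where $h\circ A_s$ is the sum of the actions of $A_s$ on each argument. All other changes are of higher degree.

If $j\ge1$, the term is removed by the bounded coefficient

$$h(t)=\int_t^\infty e^{(p+q-1)\rho(t'-t)}B(t')[\Psi(t',t)\,\cdot\,,\dots,\Psi(t',t)\,\cdot\,]\,dt'.$$

If $j=0$, Eq. (2) gives $B(t+T)=\zeta^{p-q-1}B(t)$. Each Fourier component of $B$ with frequency $\omega'\neq0$ is removed by dividing by $i\omega'+(p+q-1)\rho$, and these frequencies are bounded away from zero. A constant component remains only if $\zeta^{p-q-1}=1$. This means $p=q+1$ in the Hopf case and $p$ odd for period doubling. For the pitchfork, even degrees are absent. Each step preserves the symmetries just used, so the remaining terms have the form (4). ∎

### 2. Scaled equations

Put $z=\eta Z$, $y=\eta Y$, $X=(Z,Y)$ and $f=\lambda\eta\tilde f$, with $z$ now the normal form variable. Let $a(Z)=Z\sum_ja_j|Z|^{2j}$ and $\sigma_s=(I-\Pi)\sigma$.

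We write $g=\mathcal O(\epsilon)$ if $g(t,X)$ is continuous in $t$, smooth in $X$, and each of its $X$-derivatives, including order zero, is bounded by $C\epsilon(1+|X|)^m$. The uniform constants $C$ and $m$ may depend on the order of the derivative.

Itô's formula gives

$$\begin{aligned}dZ&=\lambda[a(Z)+v\sigma\tilde f+\eta R_1]\,dt+\sqrt{2\lambda}\,[v\sigma+\eta R_2]\,dW,\\ dY&=[A_sY+\lambda\sigma_s\tilde f+\eta R_3]\,dt+\sqrt{2\lambda}\,\sigma_s\,dW,\\ x&=\eta\,[uZ+Y+\eta R_4],\end{aligned} \tag{A1}$$

with $|R_i|\le C(1+|X|)^{2k+2}$ near $x=0$. The term $\lambda\eta R_1$ has three sources. The remainder in Lemma 1 has size $\eta^{2k+1}\le\lambda\eta$, by Eq. (6). The Itô correction has size $D/\eta=\lambda\eta$. The signal acting through the nonlinear part of the change of variable also has size $\lambda\eta$.

Multiply each $R_i$ by a smooth cutoff equal to one for $|X|\le X_*=\eta^{-1/(2k+2)}$ and to zero for $|X|\ge2X_*$. Then $R_i=\mathcal O(1)$ and $|\eta R_i|\le C$ everywhere. Let $\mathcal L$ be the generator of this modified system.

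Set $Q(t)=\int_t^\infty\Psi(t',t)^T\Psi(t',t)\,dt'$. It is bounded, uniformly positive, and satisfies $\dot Q+A_s^TQ+QA_s=-I$. For $V_1=(1+|Z|^2)^m$ and $V_2=(1+Y^TQY)^m$, Eq. (6) and the bound on $\eta R_i$ give

$$\mathcal LV_1\le\lambda(C-cV_1),\qquad(\partial_t+\mathcal L)V_2\le C-cV_2.$$

All moments of $X(t)$ are therefore bounded uniformly in time.

Stopping $V_1+V_2$ when $|X|$ reaches $X_*$ shows that this happens before $t_m$ with probability at most $Ct_mX_*^{-2m}$. Since $m$ is arbitrary, this is smaller than any power of $D$. Until that time the original and modified systems coincide and stay inside the ball. The difference between their records is thus negligible in $L^2$, and we work with the modified system from now on.

### 3. Loss of memory in the amplitude equation

Let $E_{t,t'}$ be the transition operator of $dZ=\lambda[a(Z)+\tilde h(t)]\,dt+\sqrt{2\lambda}\,dW_d$, where $\tilde h$ is continuous and uniformly bounded. The choice $\tilde h=v\sigma\tilde f$ gives Eq. (8).

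**Lemma 2.** *If $g(Z)=\mathcal O(1)$, then $E_{t,t'}g=\mathcal O(1)$ and $\partial_ZE_{t,t'}g=\mathcal O(e^{-c\lambda(t'-t)})$. If $\tilde h$ is constant, $E_{t,t'}g$ tends to the stationary average of $g$ at the same rate.*

*Proof.* Use the slow time $s=\lambda t$. The generator is $\Delta+B\cdot\nabla$, with $B=a+\tilde h$.

We use Harris' theorem in the form of Theorem 1.3 of Ref. [15]. Suppose that a Markov kernel satisfies $\mathcal PV\le\gamma_1V+K_1$ with $\gamma_1<1$. Suppose also that it dominates $\alpha_1$ times a fixed probability measure on $\{V\le R\}$, where $R>2K_1/(1-\gamma_1)$. Then it is a strict contraction in total variation weighted by $1+\beta_1V$. Both $\beta_1>0$ and the contraction factor depend only on $\gamma_1$, $K_1$, $\alpha_1$ and $R$.

Our unit-time kernels satisfy the first condition with $V=V_1$, by Eq. (6). They satisfy the second by the parabolic Harnack inequality [16], because $B$ is uniformly bounded on balls. The constants are common to all these kernels, so the contractions can be composed.

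Take $m$ with $|g|\le CV_1$, and let $H(s_1,Z)=E_{s_1,s'}g(Z)$. We obtain

$$|H(s_1,Z)-H(s,0)|\le Ce^{-c(s'-s)}V_1(Z),\qquad s\le s_1\le\min(s+1,s'). \tag{A2}$$

The same contraction gives the convergence to the stationary average when $\tilde h$ is constant.

It remains to bound derivatives. On a parabolic cylinder of radius $R=(1+|Z|)^{-2k-1}$ about $(s,Z)$, we have $|B|\le C/R$. There a solution of $(\partial_s+\Delta+B\cdot\nabla)w=w_0$ obeys the interior estimate [16]

$$|\nabla w|\le C\big(R^{-1}\sup|w|+R\sup|w_0|\big).$$

If $s'-s\ge1$, apply this to $H-H(s,0)$ and then successively to its spatial derivatives, on nested cylinders. These derivatives solve equations of the same form, with sources that are already bounded. Each step costs a power of $1+|Z|$ and keeps the exponential factor in Eq. (A2). If $s'-s<1$, argue in the same way with $H-g$, extended by zero beyond $s'$. ∎

### 4. Time integrals over long records

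We compare the system (A1) with a reference process, chosen as follows.

* **Case I, $\lambda\le\eta$.** The variable $Z$ follows the scaled Eq. (8), and $\dot Y=A_sY+\lambda\sigma_s\tilde f$.
* **Case II, $\lambda>\eta$.** We drop the $R_i$ from Eq. (A1) and replace $a(Z)$ by $a_0Z$. Here $a_j=O(\eta^2/\lambda)=O(\eta)$ for $j\ge1$, so Eq. (6) forces $a_0\le-1/(2K)$ for small $D$.

Let $P_{t,t'}$ and $\mathcal L_0$ be the transition operator and the generator of the reference process. For $g=\mathcal O(1)$, define

$$\phi_g(t)=\int_t^{t_m}P_{t,t'}\,g(t')\,dt'.$$

Then $(\partial_t+\mathcal L_0)\phi_g=-g$ and $\phi_g(t_m)=0$.

A $Y$-derivative of $P_{t,t'}g$ produces a factor $\Psi(t',t)$. A $Z$-derivative produces a factor $e^{-c\lambda(t'-t)}$. This follows from Lemma 2 in case I, and from the linearity of the process in case II. Hence

$$\partial_Z\phi_g=\mathcal O(1/\lambda),\qquad\partial_Y\phi_g=\mathcal O(1). \tag{A3}$$

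**Lemma 3.** *Let $g=\mathcal O(1)$ and $I_g=\int_0^{t_m}g(t,X(t))\,dt$. Then the standard deviation of $I_g$ is $O(\sqrt{t_m/\lambda})$, and*

$$\langle I_g\rangle=\phi_g(0,0)+O(\eta t_m), \tag{A4}$$

$$I_g-\langle I_g\rangle=\sqrt{2\lambda}\int_0^{t_m}\big(\partial_Z\phi_g\,v\sigma+\partial_Y\phi_g\,\sigma_s\big)\,dW+O_{L^2}\big(\eta\sqrt{t_m/\lambda}\big). \tag{A5}$$

*Proof.* We iterate the corrector method of Ref. [17]. Let $\Lambda(t)=v\sigma\sigma^Tv^T-I$. By Eq. (A1),

$$\mathcal L-\mathcal L_0=\lambda\Lambda:\partial_Z^2+\mathcal R\quad\text{(case I)},\qquad\mathcal L-\mathcal L_0=\mathcal R\quad\text{(case II)},$$

where the colon denotes contraction of both indices. In either case $\mathcal R$ is a sum of terms of the forms $\mathcal O(\lambda\eta)\partial_Z$, $\mathcal O(\lambda\eta)\partial_Z^2$, $\mathcal O(\eta)\partial_Y$ and $\mathcal O(\eta)\partial_X\partial_Y$. By Eq. (A3), $\mathcal R\phi_g=\mathcal O(\eta)$. In case II we set $\phi=\phi_g$.

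In case I we must also cancel the term containing $\Lambda$. The trace of $\Lambda$ is periodic with zero mean, by the normalization of $v$. For $d=2$, its traceless part, viewed as a complex number, is multiplied by $\zeta^{-2}\ne1$ after each period. Hence $\Theta(t)=-\int_0^t\Lambda\,dt'$ is bounded. Set

$$\phi=\phi_g+\phi_1,\qquad\phi_1=\lambda\Theta:\partial_Z^2\phi_g=\mathcal O(1).$$

Then

$$(\partial_t+\mathcal L_0)\phi_1=-\lambda\Lambda:\partial_Z^2\phi_g-\lambda\Theta:\partial_Z^2g+\lambda\Theta:[\mathcal L_0,\partial_Z^2]\phi_g.$$

The first term gives the desired cancellation. Every term of the commutator has a coefficient $\mathcal O(\lambda)$ and at least one $Z$-derivative, so the other two terms are $\mathcal O(\lambda)$. Also $(\mathcal L-\mathcal L_0)\phi_1=\mathcal O(\eta)$. Recall that $\lambda\le\eta$ in this case.

In both cases we now have $(\partial_t+\mathcal L)\phi=-g+\eta g_1$ with $g_1=\mathcal O(1)$. Moreover, $\phi(t_m)=0$ and $\phi(0)=\phi_g(0)$. Itô's formula gives

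$$I_g=\phi_g(0,0)+\mathcal M+\eta I_{g_1}, \tag{A6}$$

where $\mathcal M$ is a martingale. By Eq. (A3) and the moment bounds, $\|\mathcal M\|_{L^2}\le C\sqrt{t_m/\lambda}$. It differs from the stochastic integral in Eq. (A5) by $O_{L^2}(\eta\sqrt{t_m/\lambda})$. Averaging Eq. (A6) proves Eq. (A4).

Since $g_1=\mathcal O(1)$, we can apply Eq. (A6) to it, and so on. After $j$ steps, the standard deviation of $I_g$ is at most $C_j(\sqrt{t_m/\lambda}+\eta^jt_m)$. For $j>(2k+2)L$ we have $\eta^jt_m\le1$, which proves the first claim. Applying that claim to $g_1$ in Eq. (A6) gives Eq. (A5). ∎

### 5. Proof of the theorem

Take $g=e^{i\nu t}\ell(uZ+Y)$, so that $\hat x=\eta I_g+\eta^2I_{g'}$ with $g'=e^{i\nu t}\ell R_4=\mathcal O(1)$.

In case I, $\eta\phi_g(0,0)/t_m$ is exactly the leading term of Eq. (11). The integrand in Eq. (A5) is exactly $e^{i\nu t}\kappa_\nu(t,\eta Z)$, because $\Psi(t',t)\sigma_s(t)=\Phi_s(t',t)\sigma$.

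In case II the same statements hold with the linearized amplitude equation. To compare it with Eq. (8), use

$$E_{t,t'}Z=e^{\rho(t'-t)}Z+\lambda\int_t^{t'}e^{\rho(t'-t'')}\big[v\sigma\tilde f(t'')+E_{t,t''}(a(Z)-a_0Z)\big]\,dt''.$$

Here $a(Z)-a_0Z=\mathcal O(\eta)$. By Lemma 2, the nonlinearity changes $\langle Z\rangle$ by $O(\eta)$ and $J$ by $\mathcal O(\eta e^{-c\lambda(t'-t)})$. Thus $\kappa_\nu$ differs by $\mathcal O(\eta/\lambda)$ from its linear version, which does not depend on $Z$.

In both cases Eq. (A4) now proves Eq. (11). Since $\eta\sqrt{2\lambda}=\sqrt{2D}$, Lemma 3 also gives

$$\hat x-\langle\hat x\rangle=\sqrt{2D}\int_0^{t_m}e^{i\nu t}\kappa_\nu(t,\eta Z(t))\,dW+O_{L^2}\big(\eta\sqrt{Dt_m}/\lambda\big), \tag{A7}$$

with $\lambda\kappa_\nu(t,\eta Z)=\mathcal O(1)$.

Adding a probe to $f$ is equivalent to shifting $W$, and the record of the original system is a bounded functional of $W$. The Cameron–Martin formula therefore gives

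$$G_n(\nu)=\frac1{t_m\sqrt{2D}}\Big\langle\hat x(\nu)\int_0^{t_m}e^{-i(\nu+2n\omega)t}\,dW^T\Big\rangle.$$

Insert Eq. (A7) here and in the definition of $S_N$. The Itô isometry and the Cauchy–Schwarz inequality give Eqs. (12) and (13), with $\eta Z(t)$ in place of $z(t)$.

It remains to replace $\eta Z(t)$ by the solution of Eq. (8). In case I this follows from Eq. (A4), applied to $\lambda e^{-2in\omega t}\kappa_\nu$ and to $\lambda^2|\kappa_\nu|^2$. In case II both functions are independent of $Z$ up to $\mathcal O(\eta)$. Either way, the replacement stays within the stated errors. ∎
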